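\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\title[Riesz projections]
{A short proof of the deviation estimate for Riesz projections of
Hill operators with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_n$ be the Riesz projection, associated with the circle
$|\lambda-n^2|=n$, of a Hill operator with a complex periodic
$H^{-1}$ potential and periodic, antiperiodic or Dirichlet boundary
conditions. Let $P_n^0$ be its free counterpart. Djakov and Mityagin
proved that $\|P_n-P_n^0\|_{L^1\to L^\infty}\to0$. We give a short
self-contained proof, with a better rate. It rests on the fact that
the resolvent equation on this circle is solved by a contraction in
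the norm $\|y\|_\infty+n^{-1}\|y'\|_2$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Hill operator
\begin{equation}\label{hill}
Ly=-y''+v(x)y,\qquad x\in I=[0,\pi],
\end{equation}
whose potential is a complex $\pi$-periodic distribution of class
$H^{-1}_{loc}(\mathbb R)$. Thus
$$
v=v_0+Q',\qquad v_0\in\mathbb C,\quad Q\in L^2_{loc}(\mathbb R),\quad
Q(x+\pi)=Q(x).
$$
Following A.~Savchuk and A.~Shkalikov \cite{SS}, one interprets
(\ref{hill}) by means of the quasi-derivative $u=y'-Qy$, setting
\begin{equation}\label{quasi}
Ly=-u'-Qy'+v_0y.
\end{equation}
The domain of $L$ consists of those $y\in H^1(I)$ for which $u$ is
absolutely continuous, the right side of (\ref{quasi}) is in
$L^2(I)$, and the chosen boundary condition holds:
\begin{align*}
Per^\pm:&\quad y(\pi)=\pm y(0),\quad u(\pi)=\pm u(0);\\
Dir:&\quad y(0)=y(\pi)=0.
\end{align*}
Put $R_\lambda=(\lambda-L)^{-1}$ and
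\begin{equation}\label{proj}
P_n=\frac1{2\pi i}\int_{C_n}R_\lambda\,d\lambda,\qquad
C_n=\{\lambda:\ |\lambda-n^2|=n\}.
\end{equation}
The corresponding objects for $v_0=0$, $Q=0$ are denoted by $L^0$,
$R^0_\lambda$, $P_n^0$.

P.~Djakov and B.~Mityagin \cite[Theorem 2]{DM} proved that
\begin{equation}\label{goal}
\|P_n-P_n^0\|_{L^1\to L^\infty}\to0;
\end{equation}
see also \cite[Theorem 45]{DMgaps}, where the result serves in the
study of spectral gaps. Their proof uses the Fourier representation
of $L$ from \cite{DMF}. It integrates the perturbation series term by
term, sorts the surviving matrix entries into seven families, and
bounds the resulting multiple sums by induction on their length.

In the $L^2$ operator norm more is known: the deviations are square
summable (\cite{SS}; see \cite{DMBM} for the Hilbert--Schmidt norm).
A.~Batal \cite[Proposition 8]{Ba} bounded $P_n-P_n^0$ and
$\frac{d}{dx}(P_n-P_n^0)$ in that norm by estimating the resolvent on
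a contour. Closest to (\ref{goal}) are the uniform asymptotics of a
fundamental system of solutions in \cite[\S2]{SS}. Inserting them into
the formula for the Green function would be another route to
(\ref{goal}), but that route depends on the asymptotic analysis of
the differential equation carried out there.

Our proof needs no matrix expansions, no asymptotics of solutions and
no prior localization of the spectrum. We show directly that
\begin{equation}\label{small}
\sup_{\lambda\in C_n}\|R_\lambda-R^0_\lambda\|_{L^1\to L^\infty}=o(1/n),
\end{equation}
which suffices because $C_n$ has length $2\pi n$. Two choices make
this possible. First, we use the closed formula for the free Green
function. It gives the bound $O(1/n)$, whereas summing the moduli
$|\lambda-k^2|^{-1}$ of its Fourier coefficients loses a factor
$\log n$. Second, we measure solutions by
$\|y\|_\infty+n^{-1}\|y'\|_2$. In this norm H\"older's inequality
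alone shows that $R^0_\lambda v$ is small.

The ingredients are familiar. Iteration with the free Green function
is the classical method for integrable potentials. Splitting $v$ into
a smooth part and the derivative of a small $L^2$ function is how one
shows that $v$ has relative form bound zero \cite[\S1.4]{SS}. Our rate
is an energy-dependent $H^{-1}$ norm, of the kind used by R.~Killip and
M.~Visan \cite{KV} to control the resolvent at negative energies.
What we add is their combination, in the above norm, on the circles
$C_n$. No result of the cited papers is used in the proof, which
occupies Sections 2--4. Section 5 contains complements, including the
estimate for the matrix of $P_n-P_n^0$ through which (\ref{goal}) was
obtained in \cite{DM}.

\section{Main result}

For an operator $A$ on $L^2(I)$, the norm $\|A\|_{L^1\to L^\infty}$ is
the best constant in $\|Af\|_\infty\le M\|f\|_1$, $f\in L^2(I)$. We
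write $a\lesssim b$ if $a\le Cb$ with an absolute constant $C$.

\begin{Theorem}[Djakov--Mityagin]\label{thm1}
For each of the boundary conditions $Per^\pm$ and $Dir$, the
projections $P_n$ are defined for all large $n$, and
$\|P_n-P_n^0\|_{L^1\to L^\infty}\to0$ as $n\to\infty$.
\end{Theorem}

We prove a quantitative version. Extend $Q$ from $I$ to
$\T=\mathbb R/2\pi\mathbb Z$, as a $\pi$-periodic function for
$Per^\pm$ and as an odd function for $Dir$. Write the extension as
$Q=\sum_{m\in\mathbb Z}w(m)e^{imx}$, and set
\begin{equation}\label{eps}
V(0)=v_0,\quad V(m)=imw(m)\ \ (m\ne0),\qquad
\eps_n^2=\sum_{m\in\mathbb Z}\frac{|V(m)|^2}{n^2+m^2}.
\end{equation}
Since $w\in\ell^2$, dominated convergence gives $\eps_n\to0$. Hence
Theorem~\ref{thm1} is contained in the next statement.

\begin{Theorem}\label{thm2}
There is an absolute constant $c_0>0$ with the following property. If
$n\ge2$ and $\eps_n\le c_0$, then $C_n$ lies in the resolvent set of
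$L$, and
$$
\sup_{\lambda\in C_n}\|R_\lambda-R^0_\lambda\|_{L^1\to L^\infty}
\lesssim\frac{\eps_n}{n},\qquad
\|P_n-P_n^0\|_{L^1\to L^\infty}\lesssim\eps_n.
$$
\end{Theorem}

We begin by reducing the three boundary problems to one equation on
$\T$. Define
$$
(Jy)(x)=\pm y(x+\pi)\ \ \text{for }Per^\pm,\qquad
(Jy)(x)=-y(-x)\ \ \text{for }Dir,
$$
and extend every function $y$ or $f$ from $I$ to $\T$ so that it is
$J$-invariant. For $y\in H^1(\T)$ the product $vy$ is the distribution
\begin{equation}\label{product}
vy=v_0y+(Qy)'-Qy'.
\end{equation}
By the way $Q$ was extended, $J$ commutes with $y\mapsto vy$. It also
commutes with $d^2/dx^2$.

\begin{Lemma}\label{circle}
Let $f\in L^2(I)$. A function $y$ belongs to the domain of $L$ and
satisfies $(\lambda-L)y=f$ if and only if its extension belongs to
$H^1(\T)$ and satisfies, in the sense of distributions,
\begin{equation}\label{eq}
y''+\lambda y-vy=f\quad\text{on }\T.
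\end{equation}
\end{Lemma}

\begin{proof}
With $u=y'-Qy$, equation (\ref{eq}) reads
$u'=f+(v_0-\lambda)y-Qy'$. The right side is integrable, so this means
that $u$ is absolutely continuous on $\T$ and that the equality holds
almost everywhere. On $I$ the equality is $(\lambda-L)y=f$, and on the
other half of $\T$ it follows by symmetry. The only further
requirement is that $y$ and $u$ be continuous at $0$ and $\pi$. For
$Per^\pm$ both functions are $J$-invariant, and their continuity is
exactly the boundary condition. For $Dir$, $y$ is odd and $u$ is even,
so the requirement is $y(0)=y(\pi)=0$.
\end{proof}

From now on $n\ge2$ and $\lambda\in C_n$. Write $\lambda=z^2$ with
$\operatorname{Re}z>0$; then $z$ is not an integer. The function
\begin{equation}\label{green}
G(x)=\frac{\cos z(\pi-x)}{2z\sin\pi z},\qquad 0\le x\le2\pi,
\end{equation}
is continuous on $\T$, and its derivative jumps by $1$ at $x=0$.
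Therefore $G''+\lambda G=\delta$, and convolution with $G$ is the
inverse of $d^2/dx^2+\lambda$ on the distributions on $\T$. So
(\ref{eq}) is equivalent to
\begin{equation}\label{fixed}
y=G*f+Ty,\qquad\text{where}\quad Ty=G*(vy).
\end{equation}
We equip $H^1(\T)$ with the equivalent norm
\begin{equation}\label{norm}
[y]=\|y\|_\infty+\frac1n\|y'\|_2.
\end{equation}

\begin{Lemma}\label{key}
The operator $T$ maps $H^1(\T)$ into itself, and
$[Ty]\lesssim\eps_n[y]$.
\end{Lemma}

Section 3 proves this lemma, and Section 4 derives
Theorem~\ref{thm2} from it.

\section{Proofs and technical inequalities}

The following inequality involves only the free operator.

\begin{Lemma}\label{free}
Let $f\in L^1(\T)$, $g\in L^2(\T)$ and $y=G*(f+g')$. Then
\begin{equation}\label{free1}
\|y\|_\infty+\frac1n\|y'-g\|_\infty\lesssim\frac1n\|f\|_1+\|g\|_2.
\end{equation}
In particular, $y\in H^1(\T)$ and
$[y]\lesssim n^{-1}\|f\|_1+\|g\|_2$.
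\end{Lemma}

\begin{proof}
We have $(\operatorname{Re}z)^2\ge\operatorname{Re}\lambda\ge n^2/2$
and $|z|^2=|\lambda|\le2n^2$. Hence
$n/2\le\operatorname{Re}z\le|z|\le2n$, and
$$
\frac13\le|z-n|=\frac{n}{|z+n|}\le\frac23.
$$
Thus $z-n$ stays in a fixed compact set containing no integer. It
follows that $|\sin\pi z|$ is bounded below and
$|\operatorname{Im}z|\le2/3$, so (\ref{green}) gives
\begin{equation}\label{G}
\|G\|_\infty\lesssim\frac1n,\qquad\|G'\|_\infty\lesssim1.
\end{equation}
Since $G''=\delta-\lambda G$,
$$
y=G*f+G'*g,\qquad y'-g=G'*f-\lambda\,G*g.
$$
Now (\ref{free1}) follows from (\ref{G}), from $|\lambda|\le2n^2$, and
from the inequalities $\|a*b\|_\infty\le\|a\|_\infty\|b\|_1$ and
$\|g\|_1\lesssim\|g\|_2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Split the potential at frequency $n$:
$$
v=h+q',\qquad h=\sum_{|m|\le n}V(m)e^{imx},\qquad
q=\sum_{|m|>n}w(m)e^{imx}.
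$$
By Parseval's identity,
\begin{equation}\label{split}
\frac1n\|h\|_2+\|q\|_2\lesssim\eps_n.
\end{equation}
The function $Q-q$ is smooth and has derivative $h-v_0$, so the
Leibniz rule turns (\ref{product}) into
\begin{equation}\label{vy}
vy=(hy-qy')+(qy)'.
\end{equation}
Apply Lemma~\ref{free} to this decomposition. By H\"older's
inequality,
\begin{equation}\label{holder}
[Ty]\lesssim\frac1n\|hy-qy'\|_1+\|qy\|_2
\le\Big(\frac1n\|h\|_1+\|q\|_2\Big)[y]\lesssim\eps_n[y].
\end{equation}
\end{proof}

\section{Proof of the main theorem}

By Lemma~\ref{key} we can choose $c_0\le1$ so that $\eps_n\le c_0$
implies $[Ty]\le\frac12[y]$. Let $f\in L^2(I)$ and $y^0=G*f$.
Lemma~\ref{free} with $g=0$ gives $[y^0]\lesssim\|f\|_1/n$ (extending
$f$ to $\T$ only doubles its $L^1$ norm). Hence (\ref{fixed}) has
exactly one solution in $H^1(\T)$, namely $y=(1-T)^{-1}y^0$, and
\begin{equation}\label{final}
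[y]\le2[y^0]\lesssim\frac1n\|f\|_1,\qquad
[y-y^0]=[Ty]\lesssim\frac{\eps_n}{n}\|f\|_1.
\end{equation}
The function $Jy$ also solves (\ref{eq}), so $Jy=y$ by uniqueness.
By Lemma~\ref{circle} and (\ref{final}), $\lambda-L$ is therefore a
bijection of the domain of $L$ onto $L^2(I)$ with a bounded inverse,
and $R_\lambda f=y$ on $I$. The case of zero potential gives
$R^0_\lambda f=y^0$. So the second inequality in (\ref{final})
contains the first estimate of Theorem~\ref{thm2}.

Finally, $C_n$ has length $2\pi n$. Thus for all $f,\varphi\in L^2(I)$,
$$
|\langle(P_n-P_n^0)f,\varphi\rangle|
\le n\sup_{\lambda\in C_n}|\langle(R_\lambda-R^0_\lambda)f,\varphi\rangle|
\lesssim\eps_n\|f\|_1\|\varphi\|_1,
$$
which is the second estimate. Theorems~\ref{thm2} and~\ref{thm1} are
proved. \qed

\section{Miscellaneous}

1. The argument in \cite{DM} bounds the sum of the moduli of all
matrix entries of $P_n-P_n^0$. We do not need this stronger bound, but
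it can be recovered from (\ref{final}). Let $(e_k)$ be the standard
orthonormal eigenbasis of $L^0$. It consists of the functions
$\pi^{-1/2}e^{ikx}$, with $k$ even for $Per^+$ and odd for $Per^-$,
or of the functions $(2/\pi)^{1/2}\sin kx$, $k\ge1$, for $Dir$.

\begin{Proposition}\label{matrix}
If $n\ge2$ and $\eps_n$ is below a suitable absolute constant, then
$$
\sum_{k,m}|\langle(P_n-P_n^0)e_m,e_k\rangle|\lesssim\eps_n.
$$
\end{Proposition}

\begin{proof}
Let $\|a\|_W$ be the sum of the moduli of the Fourier coefficients of
$a$ on $\T$. For $J$-invariant $a$ it is a fixed multiple of
$\sum_k|\langle a,e_k\rangle|$. The Cauchy inequality gives
$\|a*b\|_W\lesssim\|a\|_2\|b\|_2$. It also gives
$\|G\|_W\lesssim\|G\|_2+\|G'\|_2\lesssim1$, whence
$\|G*b\|_W\lesssim\|b\|_1$.

Take $f,y,y^0$ as in Section 4 and put $p=y'-qy$. By (\ref{vy}) we
have $y=G*(f+hy-qy'+(qy)')$, so (\ref{free1}), (\ref{holder}) and
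(\ref{final}) give $\|p\|_\infty\lesssim\|f\|_1$. Moreover,
$$
y-y^0=G*(hy-qp)-G*(q^2y)+G'*(qy).
$$
Using (\ref{G}), (\ref{split}) and (\ref{final}), we obtain
$$
\|y-y^0\|_W\lesssim\frac1n\|hy-qp\|_2+\|q^2y\|_1+\|qy\|_2
\lesssim\frac{\eps_n}{n}\|f\|_1.
$$
Set $D=P_n-P_n^0$. Integrating each Fourier coefficient over $C_n$
yields the first of the inequalities
\begin{equation}\label{wiener}
\|Df\|_W\lesssim\eps_n\|f\|_2,\qquad\|D^*f\|_W\lesssim\eps_n\|f\|_2.
\end{equation}
For the second, note that $\bar v$ has the same $\eps_n$ as $v$.
Integration by parts in (\ref{quasi}) shows that
$R_\lambda(v)^*=R_{\bar\lambda}(\bar v)$, so $D^*$ is the deviation
that corresponds to $\bar v$.

For small $\eps_n$ we have $\|D\|_{L^2\to L^2}<1$. Then $P_n^0$ is
injective on $\operatorname{Ran}P_n$, so this space has an orthonormal
basis $(\phi_j)$ with at most two elements. These satisfy
$\|\phi_j\|_W=\|P_n^0\phi_j+D\phi_j\|_W\lesssim1$ and
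$\|P_n^*\phi_j\|_2\le2$. Now
$$
D=P_nD+DP_n^0=\sum_j\langle\,\cdot\,,D^*P_n^*\phi_j\rangle\phi_j
+\sum_{k^2=n^2}\langle\,\cdot\,,e_k\rangle De_k.
$$
By (\ref{wiener}), each of these at most four terms has the form
$\langle\,\cdot\,,a\rangle b$ with $\|a\|_W\|b\|_W\lesssim\eps_n$.
The moduli of the matrix entries of such an operator add up to a
fixed multiple of $\|a\|_W\|b\|_W$.
\end{proof}

2. Splitting the sum in (\ref{eps}) at $|m|=\sqrt n$ gives
$$
\eps_n\le\frac{|v_0|}{n}+\frac{\|w\|_{\ell^2}}{\sqrt n}
+\Big(\sum_{|m|\ge\sqrt n}|w(m)|^2\Big)^{1/2}.
$$
For $v_0=0$, the case in which the estimates of \cite{DM} are
written, the right side is at most a constant multiple of the rate
$\kappa_n$ of \cite[Section 4]{DM}. That rate never decays faster than
$n^{-1/4}$. By contrast, $\eps_n=O(n^{-s})$ whenever $Q\in H^s(\T)$
with $0\le s\le1$, because $m^2/(n^2+m^2)\le(|m|/n)^{2s}$.

The proof of Theorem~\ref{thm2} also works for any splitting
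$v=h+q'$ with $Q-q$ smooth, and with $n^{-1}\|h\|_1+\|q\|_2$ in place
of $\eps_n$; see (\ref{holder}). If $Q$ has bounded variation,
mollifying it makes $\|q\|_2$ arbitrarily small while $\|h\|_1$ stays
bounded. Hence $\|P_n-P_n^0\|_{L^1\to L^\infty}=O(1/n)$ whenever $v$
is a periodic measure, in particular for $v\in L^1(I)$.
\vspace{2mm}

3. As observed in \cite[Section 5]{DM}, Theorem~\ref{thm1} makes all
$L^p$ norms uniformly equivalent on the spaces
$\operatorname{Ran}P_n$. Indeed,
$\|P_n^0\|_{L^1\to L^\infty}\le2/\pi$, so for large $n$ every
$f\in\operatorname{Ran}P_n$ satisfies
$$
\frac1\pi\|f\|_{L^1(I)}\le\|f\|_\infty=\|P_nf\|_\infty
\le\Big(\frac2\pi+C\eps_n\Big)\|f\|_{L^1(I)},
$$
with an absolute constant $C$.

\begin{thebibliography}{9}

\bibitem{Ba} A. Batal, \emph{Characterization of potential smoothness
and Riesz basis property of Hill--Schr\"odinger operators with
singular periodic potentials in terms of periodic, antiperiodic and
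Neumann spectra}, arXiv:1309.6293.

\bibitem{DM} P. Djakov and B. Mityagin, \emph{Deviations of Riesz
projections of Hill operators with singular potentials},
arXiv:0802.2197.

\bibitem{DMBM} P. Djakov and B. Mityagin, \emph{Bari--Markus property
for Riesz projections of Hill operators with singular potentials},
Contemp. Math. \textbf{481} (2009), 59--80; arXiv:0803.3170.

\bibitem{DMgaps} P. Djakov and B. Mityagin, \emph{Spectral gaps of
Schr\"odinger operators with periodic singular potentials}, Dyn.
Partial Differ. Equ. \textbf{6} (2009), 95--165; arXiv:0903.5210.

\bibitem{DMF} P. Djakov and B. Mityagin, \emph{Fourier method for
one-dimensional Schr\"odinger operators with singular periodic
potentials}, Oper. Theory Adv. Appl. \textbf{203} (2010), 195--236.

\bibitem{KV} R. Killip and M. Visan, \emph{KdV is well-posed in
$H^{-1}$}, Ann. of Math. (2) \textbf{190} (2019), 249--305;
arXiv:1802.04851.

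\bibitem{SS} A. M. Savchuk and A. A. Shkalikov, \emph{Sturm--Liouville
operators with distribution potentials}, Trans. Moscow Math. Soc.
\textbf{64} (2003), 143--192; arXiv:math/0301077.

\end{thebibliography}

\end{document}
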